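\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{propn}[equation]{Proposition}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ga{\gamma}
\newcommand\si{\sigma}
\newcommand\ka{\kappa}
\newcommand\sym{\mathfrak S}
\newcommand\hsym{\hat{\mathfrak S}}
\newcommand\halt{\hat{\mathfrak A}}
\newcommand\s{\mathbf S}
\newcommand\D{\mathbf D}
\newcommand\F{\mathbb F}
\newcommand\calo{\mathcal O}
\newcommand\caly{\mathcal Y}
\newcommand\calt{\mathcal T}
\newcommand\reg{\mathrm{reg}}
\newcommand\GL{\mathrm{GL}}
\newcommand\domby{\trianglelefteq}
\newcommand\ls{\leqslant}
\newcommand\gs{\geqslant}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\End{End}
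\DeclareMathOperator\Tab{Tab}

\begin{document}

\title[Irreducible spin representations in characteristic $3$]{Spin representations of symmetric and alternating groups which remain irreducible in characteristic $3$:\\ the complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordinary representation of a finite group is homogeneous modulo $p$ if its reduction has only one composition factor up to isomorphism. For the double covers of the symmetric and alternating groups and $p=3$, Fayers and Morotti found the spin representations with this property outside one infinite family, and conjectured the answer for that family. We prove their conjecture, which completes the classification in characteristic $3$. The proof uses tilting modules, the supergroup $Q(l)$ and a determinant calculation with the seminormal form. Using work of Kleshchev, we also classify the homogeneous reductions in spin RoCK blocks of arbitrary defect, for every odd prime.
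\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One of the first questions about a decomposition matrix is which of its rows belong to representations that stay irreducible modulo $p$. The answer is known for the symmetric groups, through work of James, Mathas, Lyle and Fayers concluded in \cite{F1}, for the alternating groups \cite{F2}, and for the double covers $\hsym_n$ and $\halt_n$ of these groups when $p=2$ \cite{F3,F4}. Fayers and Morotti \cite{FM} treated the double covers when $p=3$, leaving one infinite family of representations undecided. In this paper we settle that family.

To state the result, let $\s^\la$ be a reduction modulo $p$ of the irreducible spin supermodule labelled by a strict partition $\la$. Call $\la$ \emph{homogeneous} if $\s^\la$ has just one composition factor up to isomorphism. A partition is \emph{$p$-Carter} if, within each column of its Young diagram, all the hook lengths have the same $p$-adic valuation. The $3$-bar cores are the partitions $(3l-2,\dots,4,1)$ and $(3l-1,\dots,5,2)$ for $l\gs0$.

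\begin{theor}\label{main}
Let $p=3$. A strict partition $\la$ is homogeneous if and only if one of the following holds:
\begin{enumerate}
\item $\la=\nu+3\al$, where $\nu$ is a $3$-bar core and $\al$ is a $3$-Carter partition with $l(\al)\ls l(\nu)$;
\item $\la=(3a)$ with $a\gs2$;
\item $\la=\nu\sqcup(3)$, where $\nu$ is a $3$-bar core;
\item $\la$ is one of $(2,1)$, $(3,2,1)$, $(4,3,2)$, $(4,3,2,1)$, $(5,3,2,1)$, $(5,4,3,1)$, $(5,4,3,2)$, $(5,4,3,2,1)$, $(7,4,3,2,1)$, $(8,5,3,2,1)$.
\end{enumerate}
\end{theor}

The partitions $\nu+3\al$ with $l(\al)\ls l(\nu)$ are called \emph{special}. For all other partitions Theorem \ref{main} is \cite[Theorem 1.1]{FM}. The new part is the statement for special partitions, which is \cite[Conjecture 3.7]{FM}. It was verified there when $\al$ has one row, when its last column has length at least $3$, when its last two columns have length $2$, and for $\al=(2,1)$ and $(3,1)$. We prove both implications for every $\al$.

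The classification of irreducible reductions follows. A strict partition is \emph{even} or \emph{odd} according to the parity of its number of positive even parts. An odd partition labels a pair of irreducible spin modules for $\hsym_n$ and a single one for $\halt_n$; for an even partition it is the other way round.

\begin{theor}\label{mainmod}
Let $n\gs2$, and let $M$ be an irreducible spin module for $\mathbb C\hsym_n$ or $\mathbb C\halt_n$, labelled by $\la$. Then $M$ is irreducible modulo $3$ if and only if $\la$ is listed in Theorem \ref{main} and either no positive part of $\la$ is divisible by $3$, or $M$ is one of a pair of modules labelled by $\la$.
\end{theor}

We compare $\s^{\nu+3\al}$ with the Weyl module $\Delta(\al')$ for a general linear group, which is irreducible exactly when $\al$ is $3$-Carter. First we show that each composition factor of $\Delta(\al')$ gives a composition factor of $\s^{\nu+3\al}$. This argument is modelled on Erdmann's use of tilting modules for symmetric groups \cite{E}, and rests on the Brundan--Kleshchev tensor product theorem for $Q(l)$. For the converse we show that $\s^{\nu+3\al}$ is homogeneous provided certain determinants are units, and we relate these to the Gram determinants of $\Delta(\al')$. The idea of computing such determinants from a seminormal form goes back to James and Murphy \cite{JMu}, and to James and Mathas \cite{JMa} for Weyl modules. The weight spaces that we use are the Gelfand--Graev weight spaces of \cite{KL,FKM}.

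Special partitions lead to the spin RoCK blocks of Kleshchev and Livesey \cite{KL}, and for these blocks we can treat every odd prime. The terminology is recalled in Section \ref{rocksec}.

\begin{theor}\label{rock}
Let $p=2\ell+1$ be an odd prime, and let $\la$ be a strict partition in a RoCK block, with $p$-bar quotient $(\la^{(0)},\dots,\la^{(\ell)})$. Then $\la$ is homogeneous if and only if all of the following hold:
\begin{enumerate}
\item $\la^{(0)}=(k,k-1,\dots,1)$ for some $0\ls k\ls\ell$;
\item $\la^{(i)}=\varnothing$ for $0<i<\ell$;
\item $\la^{(\ell)}$ is $p$-Carter;
\item if $p=3$, then $\la^{(0)}$ or $\la^{(1)}$ is empty.
\end{enumerate}
\end{theor}

For abelian defect this can be read from the decomposition numbers of Fayers, Kleshchev and Morotti \cite{FKM}. For arbitrary defect we deduce it from Kleshchev's preprints \cite{K2,K3}; an application of that work to decomposition numbers is announced in \cite{K2}. The proofs of Theorems \ref{main} and \ref{mainmod} do not use these preprints.

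Theorem \ref{rock} shows that a homogeneous partition can have $\frac12(p-1)$ parts divisible by $p$, so that the composition length of a homogeneous reduction can be exponential in $p$. We do not obtain a classification of homogeneous partitions outside RoCK blocks when $p\gs5$.

\section{Background}

Throughout, $\F$ is an algebraically closed field of odd characteristic $p$. It is the residue field of a complete discrete valuation ring $\calo$ whose field of fractions $K$ is sufficiently large and of characteristic $0$. We write $v$ for the valuation. When counting composition factors we identify a supermodule with its parity shift.

\subsection{Partitions and spin supermodules}

We use the notation of \cite[Section 2]{FM}. Thus $l(\la)$ is the number of positive parts of $\la$, and $l_p(\la)$ is the number of these which are divisible by $p$. We write $\la'$ for the conjugate partition, $\la\sqcup\mu$ for the partition obtained by merging the parts of $\la$ and $\mu$, and $\domby$ for the dominance order. A partition is \emph{$p$-strict} if only multiples of $p$ occur as repeated parts. It is then \emph{restricted} if $\la_r-\la_{r+1}\ls p$ for all $r$, with strict inequality when $p\mid\la_r$.

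The \emph{residue} of a node $(r,c)$ is the smaller of the least non-negative residues of $c-1$ and $-c$ modulo $p$. So for $p=3$ it is $1$ if $c\equiv2\pmod3$, and $0$ otherwise. The node $(r,c)$ lies in \emph{ladder} number $\lfloor(p-1)c/p\rfloor+(p-1)(r-1)$. The \emph{regularisation} $\la^\reg$ is the unique restricted $p$-strict partition with as many nodes as $\la$ in each ladder.

Spin representations are representations of the twisted group superalgebra $\calt_n$ of $\sym_n$. Its irreducible supermodules $\D^\mu$ over $\F$ are labelled by the restricted $p$-strict partitions of $n$. Two partitions label supermodules in the same block if and only if they have the same $p$-bar core, or equivalently the same multiset of residues. A block of bar-weight $0$ is a simple superalgebra. We need the regularisation theorem of Brundan and Kleshchev \cite{BK3}.

\begin{theor}[{see \cite[Theorem 3.1]{FM}}]\label{regthm}
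For any strict partition $\la$, the supermodule $\D^{\la^\reg}$ is a composition factor of $\s^\la$, with multiplicity at least $2^{\lfloor l_p(\la)/2\rfloor}$. Every composition factor $\D^\mu$ of $\s^\la$ has $\mu\domby\la^\reg$.
\end{theor}

Next we collect the results of Fayers and Morotti that we use.

\begin{theor}[{\cite[Theorem 3.5, Lemmas 6.6 and 6.9, Proposition 3.2]{FM}}]\label{fm}
Let $p=3$.
\begin{enumerate}
\item A strict partition which is not special is homogeneous if and only if it appears in cases (2)--(4) of Theorem \ref{main}.
\item For a given $\al$, the homogeneity of $\nu+3\al$ does not depend on the choice of a $3$-bar core $\nu$ with $l(\nu)\gs l(\al)$.
\item If $\nu=(3l-2,\dots,4,1)$ and $d\ls l$, the $3$-strict partitions with bar core $\nu$ and bar-weight $d$ are the partitions $(\nu+3\al)\sqcup3\be$ with $|\al|+|\be|=d$. The restricted ones are those with $\al=\varnothing$.
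\item An irreducible spin module $M$ for $\mathbb C\hsym_n$ or $\mathbb C\halt_n$ labelled by $\la$ is irreducible modulo $3$ if and only if $\la$ is homogeneous and either $l_3(\la)=0$, or $l_3(\la)=1$ and $M$ is one of a pair.
\end{enumerate}
\end{theor}

\subsection{Weyl modules and tilting modules}

Let $N\gs d$. For a partition $\be$ of $d$, write $\Delta(\be)$, $L(\be)$ and $T(\be)$ for the Weyl module, the irreducible module and the indecomposable tilting module for $\GL_N(\F)$ with highest weight $\be$. The character of $\Delta(\be)$ is the Schur polynomial $s_\be$, and $L(\be)$ is the quotient of $\Delta(\be)$ by the radical of its contravariant form.

\begin{theor}\label{gl}
Let $\al$ and $\be$ be partitions of $d$.
\begin{enumerate}
\item \textup{(\cite{JMa}, \cite[Theorem 5.39]{Ma})} $\Delta(\al')$ is irreducible if and only if $\al$ is $p$-Carter.
\item \textup{(\cite[Section 3]{D})} Tensor products of exterior powers of the natural module are tilting modules, and the coefficient of $s_\al$ in $\ch T(\be)$ is $[\Delta(\al'):L(\be')]$.
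\end{enumerate}
\end{theor}

\subsection{The Sergeev superalgebra and the seminormal form}

The \emph{Sergeev superalgebra} $\caly_n$ is generated over $\calo$ by the group $\sym_n$, in even degree, and anticommuting odd elements $c_1,\dots,c_n$, with $c_k^2=1$ and $wc_k=c_{w(k)}w$ for $w\in\sym_n$. It is the tensor product of $\calt_n$ with a Clifford superalgebra \cite[Chapter 13]{K1}. So its irreducible supermodules have the same labels as those of $\calt_n$, and the two sets of decomposition numbers agree up to powers of $2$. We write $U^\la$ for the irreducible $K\caly_n$-supermodule labelled by $\la$, and keep the notation $\D^\mu$ over $\F$. A \emph{lattice} in $U^\la$ is a $\mathbb Z/2\mathbb Z$-graded, $\caly_n$-stable $\calo$-lattice of full rank.

The Jucys--Murphy elements $x_k=\sum_{j<k}(1+c_jc_k)(j\ k)$ are even and commute with each other. Since $\calo$ is complete, there is for each sequence of residues $i=(i_1,\dots,i_n)$ an idempotent $e(i)\in\calo[x_1^2,\dots,x_n^2]$ which, over $\F$, projects onto the simultaneous generalised eigenspace where $x_k^2$ has eigenvalue $i_k(i_k+1)$. Its image is the \emph{$i$-weight space}.

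A \emph{standard tableau} of shape $\la$ is a numbering $t$ of the nodes of $\la$ by $1,\dots,n$ such that the first $k$ nodes form a strict partition for every $k$. For nodes $A,B$ in columns $c,c'$, put
\[
q(A)=c(c-1),\qquad f(A,B)=\Bigl(1-\frac1{(c-c')^2}\Bigr)\Bigl(1-\frac1{(c+c'-1)^2}\Bigr),
\]
the latter when $c\neq c'$. Write $s_k$ for the transposition $(k\ \,k{+}1)$. The next result is part of the seminormal form.

\begin{propn}[\cite{N,W}]\label{semi}
We have $U^\la=\bigoplus_tU_t$, summed over the standard tableaux of shape $\la$, where the $U_t$ all have the same dimension and $x_k^2$ acts on $U_t$ as $q(t^{-1}(k))$. If $s_kt$ is not standard, then $s_kU_t=U_t$. If $s_kt$ is standard, then $s_kU_t\subseteq U_t\oplus U_{s_kt}$, and the composite $U_t\to U_{s_kt}\to U_t$ of the off-diagonal components of $s_k$ is the non-zero scalar $f(t^{-1}(k),t^{-1}(k+1))$.
\end{propn}

In the references this scalar is written as $1-2(a+b)/(a-b)^2$, where $a$ and $b$ are the two eigenvalues. Note that $e(i)U^\la$ is the sum of those $U_t$ for which $t$ has residue sequence $i$.

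\section{Special partitions and weight spaces}\label{spcsec}

In Sections \ref{spcsec}--\ref{detsec} we take $p=3$, fix $l\gs d\gs1$, and put
\[
\nu=(3l-2,\dots,4,1),\qquad m=|\nu|,\qquad n=m+3d.
\]
The letters $\al,\be,\ga$ denote partitions of $d$. By Theorem \ref{fm}(3), the irreducible supermodules in the block with bar core $\nu$ are the supermodules $\D_\be=\D^{\nu\sqcup3\be}$.

To avoid confusion we call the nodes of $\al$ \emph{cells}. For a cell $A=(r,s)$ put $\ka(A)=l-r+s-1$. The cell $A$ corresponds to three nodes $A_1,A_2,A_3$ in row $r$ of $\nu+3\al$, where $A_i$ lies in column $3\ka(A)+1+i$. Their residues are $1,0,0$.

\begin{lemma}\label{reglem}
$(\nu+3\al)^\reg=\nu\sqcup3\al'$.
\end{lemma}

\begin{proof}
If $A$ lies in column $s$ of $\al$, then $A_1$ lies in ladder $2(l+s)-3$, while $A_2$ and $A_3$ lie in ladder $2(l+s)-2$. Now build $\nu\sqcup3\al'$ from $\nu$ by inserting the parts $3\al'_1,3\al'_2,\dots$ in turn. The $s$th insertion adds the nodes
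\[
(l-k+s,\,3k+1),\qquad(l-k+s-1,\,3k+2),\qquad(l-k+s-1,\,3k+3)
\]
for $0\ls k<\al'_s$. The second of these lies in ladder $2(l+s)-3$ and the others in ladder $2(l+s)-2$. So the two partitions have equally many nodes in each ladder, and $\nu\sqcup3\al'$ is restricted.
\end{proof}

Let $e_\ga$ be the sum of the idempotents $e(i)$ for which $(i_1,\dots,i_m)$ is an arrangement of the residues of the nodes of $\nu$, and
\[
(i_{m+1},\dots,i_n)=(1^{\ga_1},0^{2\ga_1},1^{\ga_2},0^{2\ga_2},\dots).
\]
Here exponents denote repetition. Since $\nu$ is a bar core, no other strict partition has the same residues. So a standard tableau contributing to $e_\ga U^{\nu+3\al}$ has $1,\dots,m$ in the nodes of $\nu$. We call the restriction of a standard tableau with this property to the nodes outside $\nu$ a \emph{skew tableau}. For a skew tableau $t$, let $U_t$ be the sum of the spaces in Proposition \ref{semi} over all ways of completing $t$. That proposition remains valid for these spaces when $k>m$. We have
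\[
e_\ga U^{\nu+3\al}=\bigoplus_{t\in\Tab_\ga}U_t,
\]
where $\Tab_\ga$ is the set of skew tableaux with the residue sequence above.

A \emph{filling} of $\al$ of type $\ga$ is a function $\si$ on the cells of $\al$ which takes each value $k\gs1$ exactly $\ga_k$ times, and which increases strictly along rows and weakly down columns. It is the transpose of a semistandard tableau. So fillings of type $\ga$ exist if and only if $\ga\domby\al'$, and the only filling of type $\al'$ sends each cell to its column number.

\begin{lemma}\label{tablem}
The elements of $\Tab_\ga$ are obtained, once each, as follows. Choose a filling $\si$ of type $\ga$. For $k=1,2,\dots$ in turn, first number the nodes $A_1$ with $\si(A)=k$ in any order. Then number the nodes $A_2,A_3$ with $\si(A)=k$ in any order in which each $A_2$ precedes the corresponding $A_3$.
\end{lemma}

\begin{proof}
All the partitions between $\nu$ and $\nu+3\al$ have exactly $l$ rows. Suppose we have reached a partition $\nu+3\eta$. The next $\ga_k$ nodes have residue $1$, so they lie in distinct rows. Only these rows can then receive nodes of residue $0$, and each can receive at most two. So each receives exactly two. The result is strict, so it equals $\nu+3\eta^+$, where $\eta^+$ is a partition obtained from $\eta$ by adding $\ga_k$ cells in distinct rows. These cells are given the value $k$.

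Conversely, given such $\eta$ and $\eta^+$, all the stated orders pass through strict partitions. Indeed, consecutive rows which both grow differ in length by at least $3$ at the start of each of the two stages, and a row which grows is at least $6$ shorter than a higher row which does not.
\end{proof}

We write $\Tab(\si)$ for the set of skew tableaux arising from $\si$. Its size $\prod_k\ga_k!\,(2\ga_k)!/2^{\ga_k}$ depends only on $\ga$.

\begin{cor}\label{tri}
\begin{enumerate}
\item $\D_{\al'}$ is a composition factor of $\s^{\nu+3\al}$, and every composition factor $\D_\be$ has $\be\domby\al'$.
\item If $e_\ga\D_\be\neq0$, then $\ga\domby\be$. Moreover, $e_\be\D_\be\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
Taking conjugates shows that $\nu\sqcup3\be\domby\nu\sqcup3\al'$ if and only if $\be\domby\al'$. So (1) follows from Theorem \ref{regthm} and Lemma \ref{reglem}.

If $e_\ga\D_\be\neq0$, then $e_\ga U^{\nu+3\be'}\neq0$ by (1). Hence $\be'$ has a filling of type $\ga$, and $\ga\domby\be$. Finally $e_\be U^{\nu+3\be'}\neq0$, so $e_\be\D_\eta\neq0$ for some composition factor $\D_\eta$ of its reduction. Then $\be\domby\eta\domby\be$.
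\end{proof}

\section{Tilting modules and composition factors}\label{tiltsec}

In this section we prove the following.

\begin{propn}\label{lower}
If $[\Delta(\al'):L(\be')]>0$, then $\D_{\be'}$ is a composition factor of $\s^{\nu+3\al}$.
\end{propn}

\subsection{The supergroup $Q(l)$}

Let $V=\F^{l|l}$, with an odd involution $c$. Let $G=Q(l)$ be the corresponding supergroup; its Lie superalgebra $\mathfrak q$ is the supercommutant of $c$ in $\End(V)$. The superalgebra $\F\caly_k$ acts on $V^{\otimes k}$, with $c_j$ acting as $c$ on the $j$th factor. Characters of $G$-supermodules are taken with respect to the diagonal torus, in variables $z=(z_1,\dots,z_l)$. We need three known facts.

\begin{itemize}
\item[(Q1)] The $G$-subsupermodules of $V^{\otimes k}$ are its subsupermodules for the Schur superalgebra, and this superalgebra is $\End_{\F\caly_k}(V^{\otimes k})$ \cite{BK1}.
\item[(Q2)] If $e\in\caly_k$ is an even idempotent, then
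\[
\ch(eV^{\otimes k})=\sum_\la a_\la\dim(eU^\la)P_\la(z).
\]
The sum is over strict partitions of $k$ with at most $l$ parts, $P_\la$ is Schur's $P$-function, and the constants $a_\la$ are positive. This is Sergeev duality \cite{S} over $K$; the character is unchanged on passing from $K$ to $\F$.
\item[(Q3)] Write $L_G(\la)$ for the irreducible $G$-supermodule with highest weight $\la$. For a $\GL_l$-module $E$, write $E^{[1]}$ for its pullback along the Frobenius morphism $G\to\GL_l$; this is purely even, and $\mathfrak q$ acts on it as zero. Since $\nu$ is restricted, $L_G(\nu)$ is irreducible over the Frobenius kernel $G_1$, and $L_G(\nu+3\eta)\cong L(\eta)^{[1]}\otimes L_G(\nu)$ for every partition $\eta$ with at most $l$ parts \cite[Section 9]{BK2}.
\end{itemize}

If $\la$ is strict with exactly $l$ parts, then
\[
P_\la(z)=\det\bigl(z_i^{\la_j}\bigr)\prod_{i<j}\frac{z_i+z_j}{z_i-z_j}.
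\]
Since $\nu_j=3(l-j)+1$, this gives
\begin{equation}\label{factor}
P_{\nu+3\eta}(z)=P_\nu(z)\,s_\eta(z_1^3,\dots,z_l^3).
\end{equation}

\subsection{Summands of tensor space}

Write $\bigwedge^g$ for the $g$th exterior power of the natural $\GL_l$-module, and put $\bigwedge^\ga=\bigwedge^{\ga_1}\otimes\bigwedge^{\ga_2}\otimes\cdots$.

\begin{lemma}\label{tensor}
The character of $L_G(\nu)$ is a positive multiple of $P_\nu$. Moreover $e_\ga V^{\otimes n}$ is a direct sum of copies of $(\bigwedge^\ga)^{[1]}\otimes L_G(\nu)$ and its parity shift.
\end{lemma}

\begin{proof}
Let $M$ be the component of $V^{\otimes m}$ in the block of $\F\caly_m$ containing $\nu$. This block is a simple superalgebra, and hence so is $\End_{\F\caly_m}(M)$. By (Q1), $M$ is a direct sum of copies of one irreducible $G$-supermodule $L$ and its parity shift. By (Q2), $\ch M$ is a positive multiple of $P_\nu$. So we may take $L_G(\nu)=L$, and the first statement follows.

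The element $x_2$ commutes with $c_1$, so it acts on $V\otimes V$ as an even element $\Omega\in\mathfrak q\otimes\End(V)$. For any $G$-supermodule $N$ and $i\in\{0,1\}$, let $F_iN$ be the generalised $i(i+1)$-eigenspace of $\Omega^2$ on $N\otimes V$. The action of $\Omega$ on $V^{\otimes(k-1)}\otimes V$ is that of $x_k$. So $F_i$ sends summands of $V^{\otimes(k-1)}$ to summands of $V^{\otimes k}$, and
\begin{equation}\label{iter}
e_\ga V^{\otimes n}=\cdots F_0^{2\ga_2}F_1^{\ga_2}F_0^{2\ga_1}F_1^{\ga_1}M.
\end{equation}
If $\mathfrak q$ acts as zero on a $G$-supermodule $E$, then the definition gives
\begin{equation}\label{commute}
F_i(E\otimes N)=E\otimes F_iN.
\end{equation}

Take $1\ls g\ls l$, and put $N=F_0^{2g}F_1^gL$ and $\la=\nu+(3^g)$. By (Q2), Theorem \ref{fm}(3) and Lemma \ref{tablem}, applied with $g$ in place of $d$, the character of $N$ is a multiple of $P_\la$. By (Q3) and \eqref{factor}, so is the character of $L_G(\la)\cong(\bigwedge^g)^{[1]}\otimes L$. Irreducible characters are linearly independent, so every composition factor of $N$ is isomorphic to $L_G(\la)$.

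We claim that $N$ is semisimple. No part of $\la$ is divisible by $3$, so the odd diagonal elements of $\mathfrak q$ act on the highest weight space $N_\la$ through a non-degenerate Clifford superalgebra. Hence $N_\la$ is a direct sum of irreducible supermodules for this superalgebra. By the triangular decomposition, each summand is the whole $\la$-weight space of the $G$-subsupermodule it generates. That subsupermodule therefore has only one composition factor. These irreducible subsupermodules together contain $N_\la$, so their sum is $N$, as claimed.

Thus $F_0^{2g}F_1^gL$ is a direct sum of copies of $(\bigwedge^g)^{[1]}\otimes L$ and its parity shift. The lemma follows from \eqref{iter} and \eqref{commute} by induction on the number of parts of $\ga$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Put $L=L_G(\nu)$. By (Q3), the even $G_1$-endomorphisms of $L$ are scalars. So for any $\GL_l$-module $E$, the algebra of even $G$-endomorphisms of $E^{[1]}\otimes L$ is $\End_{\GL_l}(E)$. In particular, each $T(\eta)^{[1]}\otimes L$ is indecomposable.

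By Corollary \ref{tri}(2) we can choose a primitive even idempotent $e\in\caly_n$ which is a summand of $e_{\be'}$ and satisfies $e\D_{\be'}\neq0$. Then $eU^\la\neq0$ if and only if $\D_{\be'}$ is a composition factor of $\s^\la$. The supermodule $eV^{\otimes n}$ is a summand of $e_{\be'}V^{\otimes n}$. By Lemma \ref{tensor}, Theorem \ref{gl}(2) and the Krull--Schmidt theorem, it is a direct sum of supermodules $T(\eta)^{[1]}\otimes L$ and their parity shifts.

Now take characters and cancel $P_\nu$, using (Q2), Theorem \ref{fm}(3) and \eqref{factor}. We find that
\[
\sum_{\eta}a_{\nu+3\eta}\dim(eU^{\nu+3\eta})\,s_\eta
\]
is a positive multiple of the character of a tilting module. By Corollary \ref{tri}(1), the coefficient of $s_\be$ is non-zero, and $s_\eta$ occurs only if $\eta\domby\be$. So $T(\be)$ is a summand of this tilting module. If $[\Delta(\al'):L(\be')]>0$, then $s_\al$ occurs by Theorem \ref{gl}(2), and so $eU^{\nu+3\al}\neq0$.
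\end{proof}

\section{Determinant arguments}\label{detsec}

Now we prove the converse implication.

\begin{propn}\label{upper}
If $\Delta(\al')$ is irreducible, then $\nu+3\al$ is homogeneous.
\end{propn}

We fix $\al$ and write $U=U^{\nu+3\al}$.

\subsection{Comparing lattices}

Define $t_0\in\Tab_{\al'}$ as follows. Take the columns of $\al$ from left to right. For each column, number the nodes $A_1$ from bottom to top, and then the pairs $A_2,A_3$ from bottom to top, giving the two nodes of each pair consecutive numbers. Put
\[
\xi=e_{\al'}\prod_{(A,B)}\bigl(x_{t_0(B_1)}^2-q(A_1)\bigr)\bigl(x_{t_0(B_2)}^2-q(A_2)\bigr)\bigl(x_{t_0(B_3)}^2-q(A_2)\bigr)\in\caly_n,
\]
where the product is over pairs of cells in the same column with $A$ above $B$. On $U_{t_0}$ this element acts as the non-zero scalar
\begin{equation}\label{zeta}
\zeta=\prod_{(A,B)}\bigl(q(B_1)-q(A_1)\bigr)\bigl(q(B_2)-q(A_2)\bigr)\bigl(q(B_3)-q(A_2)\bigr).
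\end{equation}
Suppose $t\in\Tab_{\al'}$ is different from $t_0$, and let $k$ be the smallest number which they place differently, say $k=t_0(B_i)$. By Lemma \ref{tablem} there is a cell $A$ above $B$ in its column such that $k=t(A_1)$ if $i=1$, and $k=t(A_2)$ otherwise. Hence $\xi U_t=0$. So $\xi$ acts on $U$ as $\zeta$ times the projection onto $U_{t_0}$.

For a skew tableau $t$, call a pair of nodes \emph{inverted} if $t$ and $t_0$ number them in opposite orders. Let $f_t$ be the product of the values of $f$ on the inverted pairs.

\begin{lemma}\label{lattice}
Suppose $\prod_{t\in\Tab_\ga}\zeta f_t$ has valuation $0$. If $X'\subseteq X$ are lattices in $U$ with $e_{\al'}X'=e_{\al'}X$, then $e_\ga X'=e_\ga X$.
\end{lemma}

\begin{proof}
Write $t=w_tt_0$, where $w_t$ permutes $m+1,\dots,n$. The length of $w_t$ is the number of inverted pairs; call this the length of $t$. If $t\neq t_0$, some inverted pair has consecutive numbers in $t$, and exchanging these gives a shorter skew tableau. So $w_t$ has a reduced expression which passes from $t_0$ to $t$ through skew tableaux, exchanging each inverted pair once.

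Applying Proposition \ref{semi} along this expression gives three statements.
\begin{itemize}
\item $w_tU_{t_0}$ lies in the sum of $U_t$ and the spaces $U_{t'}$ with $t'$ shorter than $t$.
\item The component $U_{t'}\to U_{t_0}$ of $w_t^{-1}$ is zero unless $t'=t$ or $t'$ is shorter than $t$.
\item The component $U_{t_0}\to U_t$ of $w_t$, followed by the component $U_t\to U_{t_0}$ of $w_t^{-1}$, is multiplication by $f_t$.
\end{itemize}
Define linear maps
\[
\bigoplus_{t\in\Tab_\ga}U_{t_0}\xrightarrow{\ \phi\ }e_\ga U\xrightarrow{\ \psi\ }\bigoplus_{t\in\Tab_\ga}U_{t_0},\qquad
\phi\bigl((u_t)_t\bigr)=\sum_te_\ga w_tu_t,\qquad\psi(u)=(\xi w_t^{-1}u)_t.
\]
If we order $\Tab_\ga$ by length, both maps are block triangular. It follows that they are invertible, and that
\[
\det(\psi\phi)=\prod_{t\in\Tab_\ga}(\zeta f_t)^{\dim U_{t_0}}.
\]

Let $X_0=X\cap U_{t_0}$ and $Z=\bigoplus_tX_0$. Since $X_0\subseteq e_{\al'}X\subseteq X'$, we have $\phi(Z)\subseteq e_\ga X'$. Since $\xi X\subseteq X_0$, we have $\psi(e_\ga X)\subseteq Z$. Therefore
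\[
\psi\phi(Z)\subseteq\psi(e_\ga X')\subseteq\psi(e_\ga X)\subseteq Z.
\]
As $\det(\psi\phi)$ is a unit, all these inclusions are equalities. The result follows because $\psi$ is injective.
\end{proof}

\subsection{Valuations}

The valuation of $\zeta f_t$ involves sums of column numbers, and so depends on $l$. We show next that this dependence disappears when we average over $\Tab(\si)$.

Call a pair of cells $(A,B)$ \emph{linked} if $A$ lies in a higher row than $B$, and in the same column or further right. For a linked pair put $h(A,B)=\ka(A)-\ka(B)$. This is at least $1$, and at least $2$ if the columns are different. For a filling $\si$, define
\begin{equation}\label{pidef}
\pi(\si)=\prod_{\substack{(A,B)\text{ linked}\\\si(A)<\si(B)}}\frac{h(A,B)+1}{h(A,B)}\ \prod_{\substack{(A,B)\text{ linked, in different columns}\\\si(A)\ls\si(B)}}\frac{h(A,B)-1}{h(A,B)}.
\end{equation}

\begin{lemma}\label{mean}
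The mean of $v(\zeta f_t)$ over $t\in\Tab(\si)$ is $v(\pi(\si))$.
\end{lemma}

\begin{proof}
Two nodes coming from the same cell are never inverted. If two cells are not linked in either order, then one lies strictly to the left of the other and weakly above it. It then has a smaller value in every filling, so these cells give no inverted pairs either. It therefore suffices to find the contribution of each linked pair $(A,B)$.

Put $h=h(A,B)$ and $u=\ka(A)+\ka(B)+1$, and set
\[
a=v(3h),\qquad a^\pm=v(3h\pm3),\qquad b=v(3u),\qquad b'=v(3u+3).
\]
If $A_i$ and $B_j$ lie in columns $c$ and $c'$, then $c-c'=3h+i-j$ and $c+c'-1=3u+i+j-2$. For a positive integer $k$, the valuation of $1-y^{-2}$ is $-2v(3k)$ if $y=3k$, and $v(3k)$ if $y=3k\pm1$. So the values $v(f(A_i,B_j))$ are as follows.
\[
\begin{array}{c|ccc}
&B_1&B_2&B_3\\\hline
A_1&-2a-2b&a+b&a^-+b'\\
A_2&a+b&-2a+b'&a-2b'\\
A_3&a^++b'&a-2b'&-2a+b'
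\end{array}
\]
The entry containing $a^-$ will only be used when $h\gs2$.

In $t_0$, the node $B_1$ precedes $A_1$, and $B_2,B_3$ precede $A_2,A_3$. Suppose $\si(A)=\si(B)$, and choose $t\in\Tab(\si)$ uniformly. By Lemma \ref{tablem}, $A_1$ precedes $B_1$ with probability $\frac12$, and the six permitted orders of $A_2,A_3,B_2,B_3$ are equally likely. So the pairs $(A_2,B_2)$, $(A_3,B_3)$, $(A_2,B_3)$, $(A_3,B_2)$ are inverted with probabilities $\frac12,\frac12,\frac56,\frac16$. The mean contribution of the five pairs of nodes with equal residues is therefore
\begin{equation}\label{tie}
(-a-b)+(-2a+b')+(a-2b')=-2a-b-b'.
\end{equation}

\subsubsection*{Case 1: $A$ and $B$ lie in different columns}
Here $(A,B)$ contributes nothing to $\zeta$, and in $t_0$ all three nodes $B_j$ precede all three nodes $A_i$.

If $\si(A)>\si(B)$, there are no inverted pairs and the contribution is $0$.

If $\si(A)=\si(B)$, then $(A_1,B_2)$ and $(A_1,B_3)$ are always inverted, while $(A_2,B_1)$ and $(A_3,B_1)$ never are. Together with \eqref{tie}, this gives $a^--a=v((h-1)/h)$.

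If $\si(A)<\si(B)$, all nine pairs are inverted. The sum of the table is $a^++a^--2a=v((h^2-1)/h^2)$.

\subsubsection*{Case 2: $A$ and $B$ lie in the same column}
Since $c(c-1)-c'(c'-1)=(c-c')(c+c'-1)$, the three factors in \eqref{zeta} have valuations $a+b$, $a$ and $b'$. So $(A,B)$ contributes $2a+b+b'$ to $v(\zeta)$.

If $\si(A)=\si(B)$, this cancels with \eqref{tie}. No other pairs are inverted, so the contribution is $0$.

Otherwise $\si(A)<\si(B)$, and all pairs except $(A_1,B_2)$ and $(A_1,B_3)$ are inverted. These seven entries have sum $a^+-3a-b-b'$. The total is $a^+-a=v((h+1)/h)$.

In every case the contribution agrees with \eqref{pidef}.
\end{proof}

\subsection{Gram determinants of Weyl modules}

The next lemma is a form of the known determinant formula for Weyl modules; compare \cite{JMa}. We include a proof to obtain it in the shape we need.

\begin{lemma}\label{gram}
The product of $\pi(\si)$ over the fillings of type $\ga$ is the Gram determinant of the contravariant form on the $\ga$-weight space of the integral Weyl module with highest weight $\al'$.
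\end{lemma}

\begin{proof}
Put $\mu=\al'$, and identify the cells of $\mu$ with those of $\al$ by transposition. Fillings become semistandard $\mu$-tableaux, and the content of a cell $A$ in $\mu$ is $-\ka(A)$ up to an additive constant. Let $S$ be the real Specht module labelled by $\mu$, with Young's orthonormal basis $\{u_{\mathfrak s}\}$ indexed by ordinary standard Young tableaux. Let $\mathfrak s_0$ be the tableau numbered along successive rows of $\mu$.

We use the usual description of the Schur algebra by double cosets. The $\eta$-weight space of the real Weyl module is the space $S^{\sym_\eta}$ of fixed points of the Young subgroup $\sym_\eta$. The double coset $\sym_\eta w\sym_\theta$ sends $u\in S^{\sym_\theta}$ to $\sum_ggwu$, where $g$ runs over $\sym_\eta/(\sym_\eta\cap w\sym_\theta w^{-1})$. The contravariant form for which the highest weight vector $u_{\mathfrak s_0}$ has norm $1$ is given on $S^{\sym_\eta}$ by $|\sym_\mu|/|\sym_\eta|$ times the form on $S$.

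The space $S^{\sym_\ga}$ has an orthonormal basis $\{u_\si\}$ indexed by fillings, where $u_\si$ is a combination of those $u_{\mathfrak s}$ for which $\mathfrak s$ numbers the cells in weakly increasing order of $\si$. For such $\mathfrak s$,
\begin{equation}\label{coeff}
\langle u_\si,u_{\mathfrak s}\rangle^2=\frac1{|\sym_\ga|}\prod_{\substack{\si(A)=\si(B)\\\mathfrak s(A)<\mathfrak s(B)}}\Bigl(1+\frac1{\ka(A)-\ka(B)}\Bigr).
\end{equation}
Indeed, Young's orthogonal form gives the ratios between these numbers. The normalisation follows from the identity $\sum_{w\in\sym_g}\prod_{i<j}\bigl(1+(y_{w(j)}-y_{w(i)})^{-1}\bigr)=g!$, in which non-standard orders of the cells contribute zero.

The shortest of these tableaux $\mathfrak s$ is the one which breaks ties in $\si$ according to $\mathfrak s_0$. Call it $\mathfrak s_\si=w_\si\mathfrak s_0$, and put $H_\si=\sym_\ga\cap w_\si\sym_\mu w_\si^{-1}$. By the semistandard basis theorem \cite[Chapter 5]{G}, the vectors
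\[
b_\si=\frac1{|H_\si|}\sum_{g\in\sym_\ga}gw_\si u_{\mathfrak s_0}
\]
form a basis of the integral $\ga$-weight space.

The vector $w_\si u_{\mathfrak s_0}$ involves only $u_{\mathfrak s_\si}$ and basis vectors for shorter tableaux. The square of the coefficient of $u_{\mathfrak s_\si}$ is the product $R_<$ of $1-h(A,B)^{-2}$ over the linked pairs in different columns of $\al$ with $\si(A)<\si(B)$. Hence the matrix expressing the $b_\si$ in terms of the $u_\si$ is triangular.

Now take $\mathfrak s=\mathfrak s_\si$ in \eqref{coeff}. The pairs in a common column of $\al$ contribute $|H_\si|$, because $\prod_{1\ls i<j\ls g}\frac{j-i+1}{j-i}=g!$. The others contribute the product $R_=$ of $1-h(A,B)^{-1}$ over the linked pairs in different columns with $\si(A)=\si(B)$. So the Gram determinant is the product over $\si$ of
\[
\frac{|\sym_\mu|}{|\sym_\ga|}\cdot\frac{|\sym_\ga|^2}{|H_\si|^2}\cdot R_<\cdot\frac{|H_\si|}{|\sym_\ga|}R_==\frac{|\sym_\mu|}{|H_\si|}R_<R_=.
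\]
By the same product formula for $g!$, the ratio $|\sym_\mu|/|H_\si|$ is the product of $1+h(A,B)^{-1}$ over the linked pairs in a common column with $\si(A)<\si(B)$. So the displayed expression equals $\pi(\si)$.
\end{proof}

For example, if $\al=(3,1)$ and $\ga=(1^4)$, the three values of $\pi(\si)$ are $2$, $\frac32$ and $\frac43$. They are not all units, but their product $4$ is.

\begin{proof}[Proof of Proposition \ref{upper}]
Since $\Delta(\al')$ is irreducible, the Gram determinant of each of its weight spaces is prime to $3$. The size of $\Tab(\si)$ depends only on the type of $\si$, so Lemmas \ref{mean} and \ref{gram} show that the hypothesis of Lemma \ref{lattice} holds for every $\ga$.

Let $\D_\be$ be a composition factor of the reduction of $U$. Taking preimages of consecutive terms in a composition series gives lattices $X'\subset X$ with $X/X'\cong\D_\be$. By Corollary \ref{tri}(2) we have $e_\be X'\neq e_\be X$. Lemma \ref{lattice} then gives $e_{\al'}X'\neq e_{\al'}X$, that is, $e_{\al'}\D_\be\neq0$. Now the two parts of Corollary \ref{tri} give $\al'\domby\be\domby\al'$. So $\be=\al'$.
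\end{proof}

\section{RoCK blocks in odd characteristic}\label{rocksec}

In this section $p=2\ell+1$ is any odd prime, and we prove Theorem \ref{rock}.

\subsection{Gelfand--Graev characters}

Let $\rho$ be a $p$-bar core with $r_i$ parts congruent to $i$ modulo $p$. The block with bar core $\rho$ and bar-weight $d$ is a \emph{RoCK block} if $r_1\gs d$ and $r_i\gs r_{i-1}+d-1$ for $2\ls i\ls\ell$. We fix such a block, and assume $d\gs1$ since the theorem is trivial for $d=0$.

The strict partitions $\la$ in the block correspond to the multipartitions $(\la^{(0)},\dots,\la^{(\ell)})$ of $d$ with $\la^{(0)}$ strict \cite{KL,FKM}. The parts of $\la$ are those of $p\la^{(0)}$, together with the numbers $p(\la^{(i)}_k+r_i-k)+i$ for $1\ls i\ls\ell$ and $1\ls k\ls r_i$. This multipartition is the \emph{$p$-bar quotient} of $\la$.

For $0\ls j<\ell$ and $k\gs0$, the \emph{Gelfand--Graev word} is
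\[
g^{j,k}=\bigl(\ell^k,(\ell-1)^{2k},\dots,(j+1)^{2k},j^k,\dots,1^k,0^{2k},1^k,\dots,j^k\bigr).
\]
Let $n_{j,k}=(2k)!^{\ell-j}k!^{2j+1}$ be the product of the factorials of its exponents. Suppose $\theta=(\theta_{jr})$ is an array of non-negative integers with sum $d$, where $0\ls j<\ell$ and $1\ls r\ls d$. Let $g^\theta$ be the concatenation of the words $g^{j,\theta_{jr}}$, ordered first by $r$ and then by $j$.

For a supermodule $M$ in the block, let $m_\theta(M)$ be the total dimension of the weight spaces of $M$ whose weights end in $g^\theta$. Take sets of variables $y_j=(y_{j1},\dots,y_{jd})$ for $0\ls j<\ell$, and define
\[
\Gamma(M)=\sum_\theta m_\theta(M)\prod_{j,r}\frac{y_{jr}^{\theta_{jr}}}{n_{j,\theta_{jr}}}.
\]
This is additive on short exact sequences. We need its values on the irreducible supermodules and on the supermodules $\s^\la$.

\begin{theor}[Kleshchev]\label{kl}
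If $\D$ is an irreducible supermodule in the block, then $\Gamma(\D)$ is a positive multiple of
\[
\prod_{j=0}^{\ell-1}\ch L(\mu^{(j)})(y_j)
\]
for some multipartition $(\mu^{(0)},\dots,\mu^{(\ell-1)})$ of $d$. This defines a bijection between the irreducible supermodules in the block and such multipartitions.
\end{theor}

This is a statement in terms of characters of \cite[Theorems B and C]{K3}; see also \cite[Theorems F--J]{K2}. To explain the translation, the equivalence of \cite{KKT} takes the block to a cyclotomic quiver Hecke superalgebra, and multiplies the dimensions of all weight spaces of $\D$ by one constant. Up to a factor independent of $\theta$, the coefficient of $y^\theta$ in $\Gamma(\D)$ is then the rank of the Gelfand--Graev idempotent labelled by $\theta$. Kleshchev shows that these idempotents give a projective generator whose endomorphism superalgebra is a generalised Schur superalgebra. That superalgebra is non-negatively graded, and its degree zero part is
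\[
\bigoplus_{d_0+\dots+d_{\ell-1}=d}S(d,d_0)\otimes\dots\otimes S(d,d_{\ell-1}),
\]
where $S(d,d_j)$ is the classical Schur algebra and the Gelfand--Graev idempotents are the weight idempotents. Its irreducible supermodules are those of the degree zero part, which gives the statement above.

The ordinary characters are dealt with by the induction rule of Fayers, Kleshchev and Morotti, which holds in arbitrary defect. We state it in terms of tableaux.

\begin{propn}[{\cite[Section 6]{FKM}}]\label{pieri}
Let $\mu$ and $\la$ be strict partitions with bar core $\rho$ and bar-weights $c$ and $c+k\ls d$. Consider the ways to obtain $\la$ from $\mu$ by adding nodes one at a time, through strict partitions, with residue sequence $g^{j,k}$. There are none unless $\la^{(j)}/\mu^{(j)}$ is a horizontal strip, $\la^{(j+1)}/\mu^{(j+1)}$ is a vertical strip, and the other components of the bar quotients agree. In that case there are $2^{a-k}n_{j,k}$, where $a$ is the number of integers $s$ such that $\la^{(0)}/\mu^{(0)}$ meets column $s$ but not column $s+1$.
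\end{propn}

By Proposition \ref{semi}, $m_\theta(\s^\la)$ is a constant multiple of the number of standard tableaux whose residue sequence ends in $g^\theta$. The factor $2^a$ is the coefficient in the skew $Q$-function in one variable, and the factors $2^{-k}$ have product $2^{-d}$. So Proposition \ref{pieri} and the tableau formulae for Schur functions and $Q$-functions show that $\Gamma(\s^\la)$ is a positive multiple of
\begin{equation}\label{ggchar}
P_{\la^{(0)}}(y_0)\cdot s_{(\la^{(\ell)})'}(y_{\ell-1})\cdot\prod_{i=1}^{\ell-1}\Bigl(\sum_{\eta\subseteq\la^{(i)}}s_\eta(y_i)\,s_{(\la^{(i)}/\eta)'}(y_{i-1})\Bigr).
\end{equation}

\subsection{Homogeneous partitions in RoCK blocks}

\begin{proof}[Proof of Theorem \ref{rock}]
The products in Theorem \ref{kl} are linearly independent. So $\la$ is homogeneous if and only if \eqref{ggchar} is proportional to one of them.

Each of those products is a homogeneous polynomial in each set of variables $y_j$. If $0<i<\ell$ and $\la^{(i)}\neq\varnothing$, then the $i$th bracket in \eqref{ggchar} has terms of degrees $0$ and $|\la^{(i)}|$ in $y_i$. So condition (2) is necessary, and we assume it from now on. Then \eqref{ggchar} equals
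\[
P_{\la^{(0)}}(y_0)\,s_{(\la^{(\ell)})'}(y_{\ell-1}).
\]
For a strict partition $\eta$, the function $P_\eta$ is $s_\eta$ plus a non-negative integer combination of Schur functions for less dominant partitions. Hence this polynomial is a sum of characters of Weyl modules for $(\GL_d)^\ell$, and its highest weight has multiplicity $1$. So $\la$ is homogeneous exactly when the sum has a single term and the corresponding Weyl module is irreducible.

A single term requires $P_{\la^{(0)}}=s_{\la^{(0)}}$. The $P$-functions are fixed by the involution sending $s_\eta$ to $s_{\eta'}$, so this forces $\la^{(0)}$ to be self-conjugate as well as strict. Thus $\la^{(0)}=(k,k-1,\dots,1)$ for some $k\gs0$. Conversely, $P_\eta=s_\eta$ when $\eta$ has this form \cite[III.8]{Mac}. The hook lengths in each column of this partition are $1,3,5,\dots$, the largest of all being $2k-1$. So it is $p$-Carter if and only if $k\ls\ell$.

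If $\ell\gs2$, the two factors involve different variables, and the result follows from Theorem \ref{gl}(1). If $\ell=1$, they involve the same variables. For non-empty partitions $\eta$ and $\eta^*$, the product $s_\eta s_{\eta^*}$ contains the distinct Schur functions $s_{\eta+\eta^*}$ and $s_{\eta\sqcup\eta^*}$. This gives condition (4), and again Theorem \ref{gl}(1) completes the proof.
\end{proof}

\begin{cor}
For every $0\ls k\ls\frac12(p-1)$ there are infinitely many homogeneous partitions $\la$ with $l_p(\la)=k$. For each of them $\s^\la$ has composition length at least $2^{\lfloor k/2\rfloor}$.
\end{cor}

\begin{proof}
Take $\la=\rho\sqcup(kp,\dots,2p,p)$ in any RoCK block of bar-weight $\frac12k(k+1)$, and apply Theorems \ref{rock} and \ref{regthm}.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{mainmod}}

We return to $p=3$. Nothing from Section \ref{rocksec} is needed here.

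\begin{proof}[Proof of Theorem \ref{main}]
None of the partitions in cases (2)--(4) is special. So by Theorem \ref{fm}(1) it remains to show that a special partition $\nu+3\al$ is homogeneous if and only if $\al$ is $3$-Carter. This is clear if $\al=\varnothing$. Otherwise, by Theorem \ref{fm}(2) we may assume that $\nu=(3l-2,\dots,4,1)$ with $l\gs|\al|$, so that Sections \ref{spcsec}--\ref{detsec} apply.

If $\al$ is $3$-Carter, then $\Delta(\al')$ is irreducible by Theorem \ref{gl}(1), and $\nu+3\al$ is homogeneous by Proposition \ref{upper}.

If $\al$ is not $3$-Carter, then $\Delta(\al')$ has a composition factor $L(\be')$ with $\be\neq\al$. By Proposition \ref{lower}, both $\D^{\nu\sqcup3\al'}$ and $\D^{\nu\sqcup3\be'}$ are composition factors of $\s^{\nu+3\al}$. So $\nu+3\al$ is not homogeneous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainmod}]
Every partition listed in Theorem \ref{main} has $l_3(\la)\ls1$, so the result follows from Theorem \ref{fm}(4).
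\end{proof}

\end{document}
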